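\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\Vol}{{\rm Vol}}

\title{Symmetric Rearrangements Around Infinity\\ for Supermodular Integrands on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multiple integrals made of a nonnegative supermodular function of single-site functions, multiplied by an arbitrary convolution kernel on each edge of an arbitrary finite graph. We prove that such an integral can only increase when all the functions and all the kernels are symmetrically rearranged. The conditions on the integrand are necessary. This extends the inequality of Drewitz, Sousi and Sun, which concerns a path and one particular integrand. It also extends the Euclidean inequalities of Friedberg--Luttinger and Draghici, in which the kernels must already be symmetric decreasing. We give two applications to L\'evy processes. For a particle in a Poisson field of moving traps, we compare the law of its total exposure to the traps, and not only its survival probability, with that in the rearranged model. We also show that the expected volume of a Wiener or isotropic unimodal L\'evy sausage is monotone in the amplitude of an added drift.

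\medskip\noindent
\emph{Keywords:} Brascamp--Lieb--Luttinger inequality, L\'evy process, L\'evy sausage, Pascal principle, rearrangement inequality, supermodular function.
\end{abstract}

\section{Introduction}
\subsection{Rearrangement Inequality}

Consider a random walk $(X_i)_{0\le i\le n}$ in $\R^d$, started from Lebesgue measure, whose $i$-th step has density $p_i$. Given sets $A_0,\dots,A_n$ of finite volume, let $N$ be the number of times $i$ at which $X_i\in A_i$. The total mass of the trajectories with $N\ge1$ is the case $\phi\equiv1$, $V_i=1_{A_i}$ of
\begin{equation}\label{Wn}
W_n(\phi,V,p):=\idotsint\phi(x_0)\Big(1-\prod_{i=0}^n(1-V_i(x_i))\Big)\prod_{i=1}^np_i(x_i-x_{i-1})\prod_{i=0}^n{\rm d}x_i ,
\end{equation}
where $0\le V_i\le1$. Drewitz, Sousi and Sun \cite[Theorem 1.2]{DSS} proved that $W_n$ can only decrease if the $V_i$ and the $p_i$ are rearranged around the origin and $\phi$ is rearranged around $\infty$.

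Two natural variants lie outside their theorem. One may count up to $k$ visits, that is, integrate $\min(N,k)$ in place of $\min(N,1)$. One may also close the walk into a loop by means of an extra kernel, in which case the literal analogue of their inequality is false \cite[Remark 1.3]{DSS}. We will see that both variants are governed by a single inequality, which holds on every graph. All sets and functions below are Borel measurable.

\begin{defin}
For $A\subset\R^d$, let $A^*$ be the centered open ball of volume $|A|$, with $A^*=\R^d$ when $|A|=\infty$. The symmetric decreasing rearrangement of $f\ge0$ is $f^*:=\int_0^\infty1_{\{f>s\}^*}\dd s$. We say that $f$ \emph{vanishes at infinity} if $|\{f>s\}|<\infty$ for all $s>0$. A function $F:[0,\infty)^m\to\R$ is \emph{supermodular} if
\[
F(y\vee z)+F(y\wedge z)\ge F(y)+F(z)\qquad\text{for all }y,z,
\]
where $\vee$ and $\wedge$ act coordinatewise. For smooth $F$ this means $\partial_i\partial_jF\ge0$ for $i\ne j$.
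\end{defin}

Let $G$ be a finite graph on $\{1,\dots,n\}$ with edge set $E$. Multiple edges are allowed, and each edge $e$ is oriented from a vertex $e^-$ to a different vertex $e^+$. Fix vertices $v_1,\dots,v_m$, not necessarily distinct. For $f_1,\dots,f_m:\R^d\to[0,\infty)$ and kernels $p_e:\R^d\to[0,\infty)$, put
\begin{equation}\label{I}
I_F(f,p):=\idotsint F\big(f_1(x_{v_1}),\dots,f_m(x_{v_m})\big)\prod_{e\in E}p_e(x_{e^+}-x_{e^-})\prod_{v=1}^n{\rm d}x_v ,
\end{equation}
with the convention $0\cdot\infty=0$. We write $f^*:=(f_j^*)_{j\le m}$ and $p^*:=(p_e^*)_{e\in E}$. Our main result is the following.

\begin{teo}\label{T:ri}
Let $F:[0,\infty)^m\to[0,\infty)$ be continuous and supermodular with $F(0)=0$. Then for every graph $G$, all kernels $p_e$, and all $f_j$ vanishing at infinity,
\begin{equation}\label{ri}
I_F(f,p)\le I_F(f^*,p^*).
\end{equation}
\end{teo}

Integrands that take negative values, as in rearrangements around $\infty$, are covered up to an explicit term. Let $F_j(y):=F(0,\dots,0,y,0,\dots,0)$, with $y$ in the $j$-th place, and let
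\[
Z(p):=\idotsint\prod_{e\in E}p_e(x_{e^+}-x_{e^-})\prod_{v=2}^n{\rm d}x_v,\qquad x_1:=0 .
\]
By translation invariance, $Z(p)$ does not depend on which vertex is held at $0$.

\begin{cor}\label{C:ri}
Let $F:[0,\infty)^m\to\R$ be continuous and supermodular with $F(0)=0$. Assume that the $f_j$ vanish at infinity, that each $F_j\circ f_j$ is integrable, and that $Z(p^*)<\infty$. Then
\begin{equation}\label{ri2}
I_F(f,p)+\big(Z(p^*)-Z(p)\big)\sum_{j=1}^m\int F_j(f_j(x))\dd x\ \le\ I_F(f^*,p^*).
\end{equation}
In particular, \eqref{ri} holds whenever $p_e=p_e^*$ for every edge $e$ that lies on a cycle. On a tree it therefore holds with no symmetry assumption on the kernels.
\end{cor}

\begin{rmk}\label{R:cases}
The first paragraph of the proof of \cite[Theorem 1.2]{DSS} reduces that theorem to the case where $\phi=1-\psi$, $0\le\psi\le1$, and $\psi$, $V_i$, $p_i$ are integrable. This is Corollary~\ref{C:ri} for a path, applied to $(\psi,V_0,\dots,V_n)$ with
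\[
F(y,y_0,\dots,y_n)=-(1-y\wedge1)\Big(1-\prod_{i=0}^n(1-y_i\wedge1)\Big).
\]
The choice $F=-\min(\sum_iy_i,k)$ shows that the integral of $\min(N,k)$ also decreases under rearrangement. For the loop, let $W^\circ(V,p)$ be \eqref{Wn} with $\phi\equiv1$ and an additional factor $p_0(x_0-x_n)$. If the $V_i$ are integrable and $(p_0^**\cdots*p_n^*)(0)<\infty$, then \eqref{ri2} reads
\[
W^\circ(V,p)\ge W^\circ(V^*,p^*)-\Big((p_0^**\cdots*p_n^*)(0)-(p_0*\cdots*p_n)(0)\Big)\sum_{i=0}^n\int V_i .
\]
When $p=p^*$ the last term vanishes, and we obtain the inequality of Friedberg and Luttinger \cite[Corollary 2]{FL}, which \cite{DSS} generalizes only in part.
\end{rmk}

\begin{rmk}\label{R:sharp}
The class of integrands in Theorem~\ref{T:ri} cannot be enlarged. If $F$ is continuous with $F(0)=0$ and \eqref{ri} holds for all graphs and all bounded, compactly supported $f$ and $p$, then $F$ is nonnegative and supermodular. The theorem also becomes false if the variables $x_{v_j}$ and the differences $x_{e^+}-x_{e^-}$ are replaced by arbitrary linear forms. Both facts are checked in Appendix~\ref{S:ex}.
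\end{rmk}

Earlier results on \eqref{ri} restrict either the kernels, or the integrand, or the graph. When $F$ is a product, or more generally when its mixed derivatives of all orders are nonnegative, \eqref{ri} follows from the inequality of Rogers \cite{R} and Brascamp, Lieb and Luttinger \cite{BLL}. For two functions joined by a single edge, see Almgren and Lieb \cite[Theorem 2.2]{AL}. When all the kernels are symmetric decreasing, \eqref{ri} was proved for products in \cite{FL,BS}, for convex functions of a sum by Morpurgo \cite{M}, and for continuous supermodular $F$ by Draghici \cite{D}. Burchard and Hajaiej \cite{BH} removed the continuity assumption from Draghici's theorem, and raised the question of the class of integrands to which the Brascamp--Lieb--Luttinger inequality extends. Theorem~\ref{T:ri} and Remark~\ref{R:sharp} answer this question for continuous integrands and pair kernels.

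The proofs in \cite{D,BH} use two-point rearrangements, which require symmetric kernels. The induction in \cite{DSS} does rearrange the kernels, but it relies on the Markov property and on the product form of \eqref{Wn}. We return instead to the flow of \cite{R,BLL}, in which intervals slide towards the origin. There, monotonicity along the flow comes from the Brunn--Minkowski inequality. This is of no direct use here, because the expansion of $F$ into products has coefficients of both signs. Our new ingredient is a formula for the derivative along the flow (Lemma~\ref{L:der}). It expresses the derivative as an integral, against positive measures on boxes, of differences of $F$ of order at most two. For a single vertex it is a one-dimensional formula of the type found by Csik\'os \cite{C} for unions of balls. The general case is proved by a volume-preserving Fourier--Motzkin elimination, akin to Stanley's transfer map \cite{S}.

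\subsection{Trapping Problem}

Let $X$ be a L\'evy process in $\R^d$ with drift $b$, covariance matrix $\mathbb A$ and L\'evy measure $\nu$, and let $\rho$ be the density of the absolutely continuous part of $\nu$. Following Watanabe \cite{W}, the rearrangement $X^*$ is the L\'evy process with drift $0$, covariance matrix $(\det\mathbb A)^{1/d}\,\mathbb I_d$ and L\'evy measure $\rho^*(x)\dd x$. We take all paths to be c\`adl\`ag.

Let $\psi:\R^d\to[0,1]$, and put $\phi:=1-\psi$ and $\phi_*:=1-\psi^*$. Traps start from a Poisson point process of intensity $\phi(x)\dd x$ and move as independent copies $X^{(1)},X^{(2)},\dots$ of $X$. A trap located at $x$ at time $s$ acts on a given particle with strength $U_s(x)$, where $U:[0,\infty)\times\R^d\to[0,\infty]$ is measurable. Any deterministic motion of the particle can be included in $U$. The total \emph{exposure} of the particle up to time $t$ is
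\[
H_t:=\sum_k\int_0^tU_s\big(X^{(k)}_s\big)\dd s .
\]
Let $H_t^*$ be defined in the same way from $\phi_*$, $X^*$ and $(U_s^*)_{s\ge0}$.

\begin{teo}\label{T:trap}
Let $\Psi:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing with $\Psi(0)=0$, and set $\Psi(\infty):=\sup\Psi$. Then for all $t>0$,
\begin{equation}\label{trap1}
\int\phi(x)\,\E_x\Big[\Psi\Big(\int_0^tU_s(X_s)\dd s\Big)\Big]\dd x\ \ge\ \int\phi_*(x)\,\E_x\Big[\Psi\Big(\int_0^tU^*_s(X^*_s)\dd s\Big)\Big]\dd x ,
\end{equation}
and
\begin{equation}\label{trap2}
\E[\Psi(H_t)]\ge\E[\Psi(H_t^*)].
\end{equation}
\end{teo}

The comparison of survival probabilities in \cite[Theorem 1.5]{DSS} is the case $\Psi(y)=1-e^{-y}$. It compares the Laplace transforms of $H_t$ and $H_t^*$, whereas \eqref{trap2} compares their laws in the increasing concave order. For example, $\E[\min(H_t,a)]\ge\E[\min(H_t^*,a)]$ for every $a>0$, which does not follow from an inequality between Laplace transforms. When $X$ has the same law as $X^*$, no kernel is rearranged, and \eqref{trap1} can also be derived from \cite{D,BH}.

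\subsection{Monotonicity in the Drift}

The Pascal principle of \cite{PS,DSS} says that adding a drift to a Brownian motion, or to any L\'evy process with the same law as its rearrangement, increases the expected volume of the sausage generated by a ball. Sousi and Winkler \cite{SW} proved an analogue for cubes and the lazy walk on $\Z^d$. These results compare a drift with the zero drift. Since our proof gives monotonicity along a flow, we can also compare two nonzero drifts.

\begin{teo}\label{T:drift}
Let $X$ be a L\'evy process with the same law as $X^*$, and let $g:[0,\infty)\to\R^d$ be c\`adl\`ag. Let $D$ be a bounded open convex set that is symmetric in each coordinate hyperplane. Then for all $t>0$, the function
\[
\theta\mapsto\E_0\Big[\Vol\Big(\bigcup_{s\in[0,t)}\big(X_s+\theta g(s)+D\big)\Big)\Big]
\]
is nondecreasing on $[0,\infty)$.
\end{teo}

\subsection{Outline}

Section~\ref{S:ri} contains the proofs of Theorem~\ref{T:ri} and Corollary~\ref{C:ri}. The two applications are derived in Sections~\ref{S:trap} and~\ref{S:drift}. Section~\ref{S:open} lists questions that we leave open, and Appendix~\ref{S:ex} gives the examples behind Remark~\ref{R:sharp}.

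\section{Proof of Theorem~\ref{T:ri}}\label{S:ri}

We first reduce the theorem to a statement about moving intervals, Proposition~\ref{P:flow}. That statement is then deduced from Lemma~\ref{L:der}, whose proof occupies the rest of the section.

Call a function $\Phi$ on the subsets of $\{1,\dots,m\}$ \emph{admissible} if it is nonnegative, nondecreasing, and satisfies $\Phi(S\cup S')+\Phi(S\cap S')\ge\Phi(S)+\Phi(S')$.

\begin{prop}\label{P:flow}
Let $\Phi$ be admissible, $M>0$ and $0\le\tau_0<\tau_1$. Let each of the sets $A_j(\tau),P_e(\tau)\subset\R$ be a finite union of intervals $(\tau c-r,\tau c+r)$, where $c$ and $r$ depend on the interval but not on $\tau$. Assume that for $\tau\in[\tau_0,\tau_1]$, the intervals making up any one set are disjoint. Then
\[
J(\tau):=\int_{[-M,M]^n}\Phi\big(\{j:x_{v_j}\in A_j(\tau)\}\big)\prod_{e\in E}1_{P_e(\tau)}(x_{e^+}-x_{e^-})\dd x
\]
is nonincreasing on $[\tau_0,\tau_1]$.
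\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:ri}]
\emph{Step 1: reduction to nondecreasing $F$.} The function $\widetilde F(y):=F(y)-\sum_jF_j(y_j)$ is supermodular and vanishes on the coordinate axes. By supermodularity it is nondecreasing in each variable, and hence nonnegative. Translation invariance gives
\begin{equation}\label{split}
I_F(f,p)=I_{\widetilde F}(f,p)+Z(p)\sum_j\int F_j(f_j(x))\dd x ,
\end{equation}
and the last sum is unchanged when $f$ is rearranged. The inequality $Z(p)\le Z(p^*)$ is the case $m=1$, $F(y)=y$ of \eqref{ri}. So we may assume that $F$ is nondecreasing.

\emph{Step 2: reduction to sets.} We approximate each $f_j$ from below. By monotone convergence on the left of \eqref{ri} and monotonicity on the right, we may assume that $f_j=\delta\sum_{k=1}^K1_{A_{j,k}}$ with bounded sets $A_{j,1}\supset\dots\supset A_{j,K}$. Then $f_j^*=\delta\sum_k1_{A_{j,k}^*}$. For a set $S$ of pairs $(j,k)$, put
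\[
y_j(S):=\delta\max\{k\ge0:(j,1),\dots,(j,k)\in S\},\qquad\Phi(S):=F(y(S)).
\]
Since $y(S\cap S')=y(S)\wedge y(S')$ and $y(S\cup S')\ge y(S)\vee y(S')$, the function $\Phi$ is admissible. The integrand $F$ in \eqref{I} equals $\Phi(\{(j,k):x_{v_j}\in A_{j,k}\})$, and likewise after rearrangement. We renumber the pairs $(j,k)$ by a single index.

By the layer cake formula and monotone convergence, we may take $p_e=1_{P_e}$ with $P_e$ bounded, and we may restrict each $x_v$ to a large centered ball. We record this restriction by adding $n$ copies of the ball to the list of sets, one at each vertex, and by multiplying $\Phi(S)$ by the indicator that $S$ contains the $n$ new indices. The new $\Phi$ is still admissible. It remains to prove that
\begin{equation}\label{sets}
J(A,P):=\idotsint\Phi\big(\{j:x_{v_j}\in A_j\}\big)\prod_e1_{P_e}(x_{e^+}-x_{e^-})\dd x\ \le\ J(A^*,P^*),
\end{equation}
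where all sets lie in a centered ball of radius $M$, and $\Phi(S)=0$ unless $\{v_j:j\in S\}$ contains every vertex. For such sets, $J$ is continuous with respect to the measure of symmetric differences.

\emph{Step 3: dimension one.} By continuity, we may assume that each set is a finite union of open intervals with disjoint closures. Multiply the centers of all the intervals by $\tau$, and let $\tau$ decrease from $1$ until two intervals of the same set touch. The sets stay in $[-M,M]$, and by Proposition~\ref{P:flow}, $J$ does not decrease. Merge the touching intervals and start again. After finitely many mergers each nonempty set is a single interval, and $\tau$ can be decreased to $0$. This proves \eqref{sets} for $d=1$.

\emph{Step 4: higher dimensions.} Fix a direction, and fix the components of all the $x_v$ orthogonal to it. Applying Step 3 to the sections and integrating shows that $J$ does not decrease when all the sets are Steiner symmetrized in that direction. For any bounded set $A$, there is a sequence of Steiner symmetrizations under which $A$ converges in measure to $A^*$ \cite[Appendix]{BLL}. Moreover, a Steiner symmetrization never increases $|A\triangle A^*|$. Treating the sets one after another, we can bring all of them arbitrarily close to their rearrangements, and \eqref{sets} follows.
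\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ri}]
Apply Theorem~\ref{T:ri} to $\widetilde F$ and use \eqref{split}. For the last assertion, note that $Z(p^*)<\infty$ and $Z(p)\le Z(p^*)$, so it suffices to consider a connected graph. If $e$ lies on no cycle, then $Z(p)$ is the product of $\int p_e=\int p_e^*$ and the values of $Z$ for the two parts into which $e$ splits the graph. Iterating gives $Z(p)=Z(p^*)$.
\end{proof}

We now prepare the proof of Proposition~\ref{P:flow}. Add a vertex $o$ to $\{1,\dots,n\}$ and set $x_o:=0$. A \emph{constraint} is a condition
\[
|x_b-x_a-\tau c|\le r,\qquad a\ne b,\quad c,r\in\R .
\]
Exchanging $a$ and $b$ and changing the sign of $c$ gives the same constraint. It is called a \emph{window} if one of $a,b$ is $o$, and a \emph{link} otherwise. Each window carries a \emph{label} from a finite set $\cK$ containing $0$, and several windows may share a label. A \emph{system} $\cS$ is a finite list of constraints. For $S\subset\cK$, the \emph{$S$-constraints} are all the links, together with the windows whose label lies in $S$. Let $w_S(\tau)$ be the volume of the set of $x\in\R^n$ satisfying all the $S$-constraints. For $n=0$ we put $w_S:=1$.

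A \emph{box} is a product $B=\prod_{v=1}^n[B_v^-,B_v^+]$ with $B_v^-\le B_v^+$, and we put $B_o^\pm:=0$. Points count as boxes. A constraint \emph{holds} on $B$ if it is satisfied at every point of $B$, and it is \emph{slack} on $B$ if it is satisfied strictly at every point of $B$. Let $\cB_S$ be the set of boxes on which all the windows with label in $S$ hold. No condition on the links is imposed in $\cB_S$.

To exclude ties, we call $\cS$ \emph{generic at $\tau$} if there are a countable subgroup $\Gamma\subset\R$ and pairwise distinct cosets $\Gamma_k^+,\Gamma_k^-$, $k\in\cK$, of $\Gamma$ with the following property. For every link, $\tau c\pm r\in\Gamma$, and for every window $|x_b-\tau c|\le r$ with label $k$, $\tau c\pm r\in\Gamma_k^\pm$.

\begin{lem}\label{L:der}
Let $\tau>0$. Suppose that $\cS$ is generic at $\tau$ and has a window with label $0$ at each vertex. There are positive measures $\lambda_\alpha$ on the set of boxes, indexed by $\alpha\subset\cK$ with $|\alpha|\le2$, such that for every $S\subset\cK$ containing $0$, the right derivative of $w_S$ at $\tau$ exists and
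\begin{equation}\label{der}
-w_S'(\tau+)=\sum_{\alpha\subset S,\ |\alpha|\le2}\lambda_\alpha(\cB_S).
\end{equation}
\end{lem}

The point of the lemma is that the measures $\lambda_\alpha$ do not depend on $S$.

\begin{proof}[Proof of Proposition~\ref{P:flow}]
By linearity, we may assume that each $P_e(\tau)$ is a single interval, which defines a link. Each interval of each $A_j(\tau)$ defines a window at $v_j$. We give it a label $k\ne0$ of its own and write $j(k):=j$. The conditions $|x_v|\le M$ are windows with label $0$.

Let $r_k$ be the radius belonging to the label $k$. Since $J$ is continuous in the radii, we may decrease the $r_k$ slightly and assume two things. First, the closed intervals making up any one $A_j(\tau)$ are disjoint. Second, the numbers $2r_k$ and $r_k\pm r_{k'}$, $k\ne k'$, lie outside the group generated by the radii of the links. Let $\Gamma$ be generated by the numbers $\tau c\pm r$ of the links. Two of the cosets $\Gamma_k^\pm$ coincide only if $\tau$ solves one of countably many affine equations, each with a nonzero constant term. So the system is generic at all but countably many $\tau$.

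For $T\subset\cK\setminus\{0\}$, put $\widehat\Phi(T):=\Phi(\{j(k):k\in T\})$. By M\"obius inversion, there are real numbers $a_S$ with $\widehat\Phi(T)=\sum_{S\subset T}a_S$ for all $T$. Then $J=\sum_Sa_Sw_{S\cup\{0\}}$. Let $T(B)$ be the set of nonzero labels whose window holds on the box $B$. At a generic $\tau\in(\tau_0,\tau_1)$, Lemma~\ref{L:der} gives
\[
-J'(\tau+)=\sum_{|\alpha|\le2}\int_{\cB_{\alpha\cup\{0\}}}\Big(\sum_{S:\ \alpha\setminus\{0\}\subset S\subset T(B)}a_S\Big)\lambda_\alpha({\rm d}B),
\]
where each $\lambda_\alpha(\cB_{\alpha\cup\{0\}})$ is finite by \eqref{der}. Write $T=T(B)$. According as $\alpha\setminus\{0\}$ is $\emptyset$, $\{k\}$ or $\{k,k'\}$, the inner sum equals
\[
\widehat\Phi(T),\qquad\widehat\Phi(T)-\widehat\Phi(T\setminus\{k\}),\qquad\text{or}\qquad
\widehat\Phi(T)-\widehat\Phi(T\setminus\{k\})-\widehat\Phi(T\setminus\{k'\})+\widehat\Phi(T\setminus\{k,k'\}).
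\]
Two disjoint windows at the same vertex cannot both hold on $B$, so $k\mapsto j(k)$ is injective on $T$. Since $\Phi$ is admissible, all three expressions are therefore nonnegative. Thus $J'(\tau+)\le0$ for almost every $\tau$. As $J$ is Lipschitz, it is nonincreasing.
\end{proof}

It remains to construct the measures $\lambda_\alpha$ and to verify \eqref{der}. Both are done by eliminating the vertex $n$. From now on, $\tau>0$ is fixed.

\medskip\noindent
\textbf{Elimination of a vertex.}
Write each constraint $e$ at the vertex $n$ as $|x_n-x_{a}-\tau c_e|\le r_e$, and call $a=a(e)\in\{o,1,\dots,n-1\}$ its \emph{source}. For a box $B'\subset\R^{n-1}$, let
\[
L_e:=B'^{+}_{a(e)}+\tau c_e-r_e,\qquad R_e:=B'^{-}_{a(e)}+\tau c_e+r_e .
\]
Then $e$ holds on $B'\times[y,z]$ if and only if $L_e\le y$ and $z\le R_e$, and it is slack if and only if both inequalities are strict. Let $L_S:=\max L_e$ and $R_S:=\min R_e$, taken over the $S$-constraints at $n$. Let
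\begin{equation}\label{mu}
\mu_S(\tau):=\min\big\{r_e+r_{e'}-\tau(c_{e'}-c_e)\big\},
\end{equation}
taken over the ordered pairs $(e,e')$ of $S$-constraints at $n$ with the same source, where $e=e'$ is allowed. Empty minima are $+\infty$ and empty maxima are $-\infty$. Since both orders of each pair occur, $\mu_S$ is nonincreasing in $\tau$. For a pair with the same source,
\begin{equation}\label{same}
R_e-L_{e'}\le r_e+r_{e'}-\tau(c_{e'}-c_e),\qquad\text{with equality if $B'$ is a point.}
\end{equation}
In particular, $R_S-L_S\le\mu_S$. The \emph{type} of such a pair is the set of its labels. It is empty for two links, and it has one or two elements for two windows.

Let $\cS^-$ be the system on $\{1,\dots,n-1\}$ formed by the constraints not involving $n$. For $u>0$, let $\cS^u$ be $\cS^-$ together with one \emph{composite} constraint
\[
|x_{a(e')}-x_{a(e)}-\tau(c_e-c_{e'})|\le r_e+r_{e'}-u
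\]
for each pair $\{e,e'\}$ of constraints at $n$ with different sources. The composite of a window and a link is a window, and it inherits the label. By inspection,
\begin{equation}\label{comp}
\text{the composite of $e,e'$ holds on $B'$}\iff R_e-L_{e'}\ge u\ \text{ and }\ R_{e'}-L_e\ge u,
\end{equation}
and it is slack if and only if both inequalities are strict. We use the superscripts $-$ and $u$ for objects belonging to $\cS^-$ and $\cS^u$.

Given a point $x'\in\R^{n-1}$, the values of $x_n$ allowed by the $S$-constraints at $n$ form an interval of length $(R_S-L_S)_+$. This length is the measure of the set of $u>0$ such that $u\le R_e-L_{e'}$ for all pairs of these constraints. By \eqref{same} and \eqref{comp},
\begin{equation}\label{elim}
w_S(\tau)=\int_0^\infty1_{\{u<\mu_S(\tau)\}}\,w_S^u(\tau)\dd u .
\end{equation}

\medskip\noindent
\textbf{The measures.}
We define $\lambda_\alpha$ for every system, generic or not, by recursion on $n$. For $n=0$, let $\lambda_\alpha:=0$. For $n\ge1$, abbreviate $L:=L_\alpha$ and $R:=R_\alpha$. At a point $x'\in\R^{n-1}$, let $\gamma_\alpha(x')$ be the maximum of $c_{e'}-c_e$ over the pairs $(e,e')$ at $n$ that have the same source, are of type $\alpha$, and satisfy $R_e=R$ and $L_{e'}=L$. If there is no such pair, let $\gamma_\alpha(x'):=0$. For such a pair we have $R_e\le R_{e'}$ and $L_e\le L_{e'}$. Adding these inequalities gives $\tau c_e\le\tau c_{e'}$, so that
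\[
\gamma_\alpha\ge0 .
\]
Let $Q^-\subset\R^{n-1}$ be the set of points satisfying the links of $\cS^-$. For a measurable function $h\ge0$ on boxes, define
\begin{equation}\label{lambda}
\begin{aligned}
\int h\dd\lambda_\alpha:={}&\int\lambda_\alpha^-({\rm d}B')\int_\R1_{\{L<y<R\}}\,h(B'\times\{y\})\dd y\\
&+\int_0^\infty1_{\{u<\mu_\emptyset\}}\dd u\int\lambda^u_\alpha({\rm d}B')\,1_{\{R-L\le u\}}\,h\big(B'\times[R-u,L+u]\big)\\
&+\int_{Q^-}\gamma_\alpha(x')\,1_{\{L<R\}}\,h\big(\{x'\}\times[L,R]\big)\dd x' .
\end{aligned}
\end{equation}
For $n=1$, the last integral is the evaluation at the only point of $\R^0$. By induction, $\lambda_\alpha$ is a finite sum of images of absolutely continuous measures on $\R^{n-1}$, and the maps and densities are jointly Borel in the variables and the radii. This justifies the integration in $u$ and our uses of Tonelli's theorem. Also by induction, $\lambda_\alpha$ depends only on the $\alpha$-constraints.

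The following locality property is what allows the induction to close.

\begin{lem}\label{L:loc}
Suppose that constraints are added to a system. Then the restriction of $\lambda_\alpha$ to the set of boxes on which all the added $\alpha$-constraints are slack does not change.
\end{lem}

\begin{proof}
We discard all but the $\alpha$-constraints and argue by induction on $n$, the case $n=0$ being trivial. Let $h$ vanish outside the stated set of boxes. We show that each term of \eqref{lambda} is the same for the two systems.

In the first term, the added constraints not involving $n$ are slack on $B'$, so $\lambda_\alpha^-$ is unaffected by induction. An added constraint $e$ at $n$ satisfies $L_e<y<R_e$, so the condition $L<y<R$ is unaffected too.

In the other two terms, the box is $B'\times[y,z]$ with $y\le L$ and $z\ge R$. If the added constraints are slack on this box, then each added $e$ at $n$ satisfies
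\begin{equation}\label{strict}
L_e<y\le L\qquad\text{and}\qquad R_e>z\ge R .
\end{equation}
This is true whichever of the two systems is used to compute $L$ and $R$, and it implies that the two systems give the same $L$ and $R$. Hence the same pairs $(u,B')$, and the same points $x'$, are mapped into the stated set for both systems, and they are mapped to the same boxes.

In the third term, \eqref{strict} shows that the added constraints play no role in $\gamma_\alpha(x')$. The added links not involving $n$ hold at $x'$. So this term is unchanged.

In the second term, $y=R-u$ and $z=L+u$. For an added $e$ and any constraint $e'$ at $n$, \eqref{strict} gives
\[
R_e-L_{e'}>z-L=u\qquad\text{and}\qquad R_{e'}-L_e>R-y=u .
\]
If $e$ and $e'$ have the same source, then by \eqref{same} they do not affect the condition $u<\mu_\emptyset$. If their sources differ, then their composite is slack on $B'$. Thus all the constraints added to $\cS^u$ are slack on $B'$, and by induction $\lambda^u_\alpha$ is unaffected on the set of such $B'$.
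\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:der}]
We use induction on $n$. For $n=0$ both sides of \eqref{der} vanish, so let $n\ge1$.

The system $\cS^u$ has a window with label $0$ at each vertex. It is generic at $\tau$ for all but countably many $u$, with the group $\Gamma+u\Z$ and the cosets $\Gamma_k^\pm+u\Z$. Indeed, the numbers $\tau c\pm r$ of a composite are $(\tau c_e\pm r_e)-(\tau c_{e'}\mp r_{e'})\mp u$.

Because of the windows with label $0$, $w_S^u(\tau)$ is the volume of a bounded intersection of finitely many slabs. It is therefore continuous in $u$ and locally Lipschitz in $\tau$, uniformly in $u$. The function $\mu_S$ is finite, piecewise affine and nonincreasing. We may thus differentiate \eqref{elim} from the right and apply the induction hypothesis. With $\mu:=\mu_S(\tau)$, this gives
\begin{equation}\label{diff}
-w_S'(\tau+)=\sum_{\alpha\subset S,\ |\alpha|\le2}\int_0^\infty1_{\{u<\mu\}}\,\lambda^u_\alpha(\cB^u_S)\dd u\ +\ 1_{\{\mu>0\}}\big(-\mu_S'(\tau+)\big)\,w_S^{\mu}(\tau).
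\end{equation}
We compare this with \eqref{lambda} for $h=1_{\cB_S}$. Let $L_{\rm w}:=\max L_e$ and $R_{\rm w}:=\min R_e$, taken over the windows at $n$ with label in $S$. Then $B'\times[y,z]\in\cB_S$ if and only if $B'\in\cB_S^-$ and $[y,z]\subset[L_{\rm w},R_{\rm w}]$.

\emph{The integrals in \eqref{diff}.} Fix $\alpha\subset S$, and write $L=L_\alpha$, $R=R_\alpha$. We have $\mu=\min(\mu_\emptyset,R_{\rm w}-L_{\rm w})$. By \eqref{comp}, $B'\in\cB_S^u$ means that $B'\in\cB_S^-$, $R_{\rm w}-L_\emptyset\ge u$ and $R_\emptyset-L_{\rm w}\ge u$. The windows with label in $\alpha$ are among those defining $L_{\rm w}$ and $R_{\rm w}$. So, apart from the single value $u=R_{\rm w}-L_{\rm w}$, the conditions $u<\mu$ and $B'\in\cB_S^u$ together are equivalent to
\begin{equation}\label{cond}
u<\mu_\emptyset,\qquad B'\in\cB_S^-,\qquad u\le\min\big(R_{\rm w}-L_{\rm w},\ R_{\rm w}-L,\ R-L_{\rm w}\big).
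\end{equation}
We split the integral over $(u,B')$ into two parts.

On the part where $u<R-L$, every composite $\alpha$-constraint is slack on $B'$. By Lemma~\ref{L:loc}, we may replace $\lambda_\alpha^u$ by $\lambda_\alpha^-$, which does not depend on $u$. The condition $u<\mu_\emptyset$ is automatic, since $R-L\le\mu_\alpha\le\mu_\emptyset$. Integrating over $u$ first gives
\[
\min\big(R-L,\ R_{\rm w}-L_{\rm w},\ R_{\rm w}-L,\ R-L_{\rm w}\big)_+=\big|[L,R]\cap[L_{\rm w},R_{\rm w}]\big| .
\]
So this part equals the first term of \eqref{lambda}.

On the part where $u\ge R-L$, the inequalities $u\le R_{\rm w}-L$ and $u\le R-L_{\rm w}$ say that $[R-u,L+u]\subset[L_{\rm w},R_{\rm w}]$. They imply the remaining inequality in \eqref{cond}, because $R_{\rm w}-L_{\rm w}\ge2u-(R-L)\ge u$. So this part equals the second term of \eqref{lambda}.

\emph{The last term in \eqref{diff}.} Call a pair \emph{minimizing} if it attains the minimum in \eqref{mu}. Then $-\mu_S'(\tau+)$ is the maximum of $c_{e'}-c_e$ over the minimizing pairs. All minimizing pairs have the same type $\alpha_0\subset S$. Indeed, a minimizing pair of windows has $R_e=R_{\rm w}$ and $L_{e'}=L_{\rm w}$, which determines both labels by genericity. It also forces $\mu\notin\Gamma$, whereas a minimizing pair of links forces $\mu\in\Gamma$.

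By \eqref{same} and \eqref{comp}, for $\mu>0$ the quantity $w_S^\mu(\tau)$ is the volume of
\[
\Omega:=\{x'\in Q^-:\ \{x'\}\in\cB_S^-,\ R_S-L_S=\mu\}.
\]
Suppose that $\mu>0$ and $x'\in\Omega$. Then the minimizing pairs are exactly the pairs of $S$-constraints with the same source for which $R_e=R_S$ and $L_{e'}=L_S$. It follows that $L_{\alpha_0}=L_S$ and $R_{\alpha_0}=R_S$, and that for $\alpha=\alpha_0$ the integrand in the third term of \eqref{lambda} equals $-\mu_S'(\tau+)$.

Conversely, suppose that this integrand is nonzero at some $x'\in Q^-$ for some $\alpha\subset S$. Then $\{x'\}\in\cB_S^-$ and $L_{\rm w}\le L_\alpha<R_\alpha\le R_{\rm w}$, so $L_\alpha=L_S$ and $R_\alpha=R_S$. Moreover, some pair of type $\alpha$ with the same source satisfies $R_e-L_{e'}=R_S-L_S$. By \eqref{same}, this pair is minimizing and $R_S-L_S=\mu$. Hence $\mu>0$, $x'\in\Omega$ and $\alpha=\alpha_0$.

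The last term of \eqref{diff} is therefore the sum over $\alpha\subset S$ of the third terms of \eqref{lambda}. This proves \eqref{der}.
\end{proof}

\section{Proof of Theorem~\ref{T:trap}}\label{S:trap}

We pass from random walks to L\'evy processes by the approximation used in \cite{BM,DSS}. Given probability densities $p_1,\dots,p_n$ and indices $1\le n_1<\dots<n_m\le n$, consider the random walk from $0$ with step densities $p_1,\dots,p_n$, observed at the times $n_1,\dots,n_m$. We call its law a \emph{walk law}. Its \emph{rearrangement} is the walk law obtained from $p_1^*,\dots,p_n^*$ and the same indices.

\begin{lem}\label{L:levy}
Let $X_0=X_0^*=0$ and $0<t_1<\dots<t_m$. The law of $(X_{t_i})_{i\le m}$ is a weak limit of mixtures of walk laws. They can be chosen so that the same mixtures of the rearranged walk laws converge weakly to the law of $(X^*_{t_i})_{i\le m}$.
\end{lem}

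\begin{proof}
Write $X=Y+Y'$, where $Y$ has characteristic $(b,\mathbb A,\rho(x)\dd x)$, and $Y'$ is an independent L\'evy process carrying the singular part of $\nu$. Let $Y^k$ be independent of $Y'$, with characteristic $(b,\mathbb A_k,\rho_k(x)\dd x)$, where $\mathbb A_k:=\mathbb A+k^{-1}\mathbb I_d$ and $\rho_k(x):=\rho(x)1_{\{|x|>1/k\}}$.

Condition on $Y'$ and on the jump times of $Y^k$. The increment of $Y^k+Y'$ over $(t_{i-1},t_i]$, where $t_0:=0$, is then a sum of independent steps. One step is Gaussian with covariance $(t_i-t_{i-1})\mathbb A_k$ and some mean, and the others have density $\rho_k/\int\rho_k$. So the conditional law is a walk law. The rearranged Gaussian density is centered, with covariance $(t_i-t_{i-1})(\det\mathbb A_k)^{1/d}\mathbb I_d$, and $\int\rho_k^*=\int\rho_k$. The mixture of the rearranged walk laws is therefore the law of $((Y^k)^*_{t_i})_{i\le m}$.

As $k\to\infty$, we have $\rho_k\uparrow\rho$ almost everywhere, and hence $\rho_k^*\uparrow\rho^*$ \cite[Lemma A.1]{DSS}. So the characteristic exponents of $Y^k+Y'$ and $(Y^k)^*$ converge to those of $X$ and $X^*$.
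\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trap}]
Replace $\Psi(y)$ by $\min(\Psi(y),ky)$ and $U_s(x)$ by $\min(U_s(x),k)1_{\{|x|<k\}}$. By monotone convergence and \cite[Lemma A.1]{DSS}, it suffices to prove both inequalities when $\Psi$ is Lipschitz and $U$ is bounded with bounded spatial support.

We start with \eqref{trap1}. By dominated convergence we may assume that $\psi$ has bounded support. Lebesgue measure is invariant for $X$ and $X^*$, and rearrangement is a contraction in $L^1$ \cite[Theorem 3.5]{LL}. Both sides of \eqref{trap1} are thus Lipschitz functions of $U\in L^1([0,t]\times\R^d)$, and we may assume that $U_s$ is piecewise constant in $s$. For $V\in L^1(\R^d)$ we have $\E_0\|V(\cdot+X_s)-V\|_1\to0$ as $s\to0$, and likewise for $X^*$. We may therefore replace the time integrals by Riemann sums. It remains to show that
\begin{equation}\label{disc}
\E_0\big[K(X_{t_1},\dots,X_{t_m})\big]\ge\E_0\big[K^*(X^*_{t_1},\dots,X^*_{t_m})\big],\qquad
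K(z):=\int\phi(x)\,\Psi\Big(\sum_{i=1}^mV_i(x+z_i)\Big)\dd x .
\end{equation}
Here the $V_i\ge0$ are bounded with bounded support, and $K^*$ is built in the same way from $\phi_*$ and the $V_i^*$.

The functions $K$ and $K^*$ are bounded and continuous. By Lemma~\ref{L:levy}, it is enough to prove \eqref{disc} for a walk law and its rearrangement. This is Corollary~\ref{C:ri} for a path, applied to $(\psi,V_1,\dots,V_m)$ with
\[
F(y_0,y_1,\dots,y_m):=-(1-y_0\wedge1)\,\Psi(y_1+\dots+y_m).
\]
This $F$ is supermodular because $\Psi$ is concave and nondecreasing. So \eqref{trap1} holds.

We turn to \eqref{trap2}. Replacing $\Psi(y)$ by $\varepsilon^{-1}\int_0^\varepsilon(\Psi(y+r)-\Psi(r))\dd r$ and letting $\varepsilon\downarrow0$, we may assume that $\Psi$ is also $C^1$. Let $\Pi$ be the distribution on $(0,\infty)$ of $\int_0^tU_s(X_s)\dd s$ when $X$ starts from the measure $\phi(x)\dd x$, and let $\Pi^*$ be its rearranged counterpart. Both have bounded support and finite first moment. Let $\xi$ and $\xi^*$ be independent driftless subordinators with L\'evy measures $\Pi$ and $\Pi^*$. Then $H_t$ and $H_t^*$ have the laws of $\xi_1$ and $\xi_1^*$. For $\eta_\theta:=\xi_\theta+\xi^*_{1-\theta}$ and $0<\theta<1$, the formula for the generator of a subordinator gives
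\[
\frac{\rm d}{{\rm d}\theta}\E[\Psi(\eta_\theta)]=\E\int\big(\Psi(\eta_\theta+y)-\Psi(\eta_\theta)\big)\,(\Pi-\Pi^*)({\rm d}y).
\]
For each $a\ge0$, the function $y\mapsto\Psi(a+y)-\Psi(a)$ satisfies the hypotheses of \eqref{trap1}. The derivative is therefore nonnegative, and \eqref{trap2} follows.
\end{proof}

\section{Proof of Theorem~\ref{T:drift}}\label{S:drift}

We apply Proposition~\ref{P:flow} one coordinate at a time.

\begin{proof}[Proof of Theorem~\ref{T:drift}]
Since $D$ is open and the paths are right-continuous, the union may be taken over the rational $s\in(0,t)$. By monotone convergence, it suffices to treat finitely many times $0<t_1<\dots<t_m$. Put $g_i:=g(t_i)$. Since $D=-D$,
\[
\Vol\Big(\bigcup_{i}(z_i+\theta g_i+D)\Big)=m|D|-\int\Phi\big(\{i:x+z_i\in D-\theta g_i\}\big)\dd x,\qquad\Phi(S):=(|S|-1)_+ .
\]
This is a bounded continuous function of $z$, and $\Phi$ is admissible. As $X$ has the law of $X^*$, Lemma~\ref{L:levy} allows us to replace $(X_{t_i})_{i\le m}$ by a walk whose step densities are symmetric decreasing.

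We now use the layer cake formula, and we restrict all the variables to a cube $[-M,M]^d$ with $M\uparrow\infty$. It then suffices to show that the integral $J(A,P)$ in \eqref{sets}, taken over this cube, is nonincreasing in $\theta$. Here the graph is a path, the $P_e$ are centered balls, and $A_i=D-\theta g_i$.

More generally, take $A_i=D-(\theta_1g_i^1,\dots,\theta_dg_i^d)$, and fix all coordinates of the variables except the $l$-th. The sections of the $P_e$ are empty or centered intervals. By the convexity and symmetry of $D$, the section of $A_i$ is empty or an interval with center $-\theta_lg_i^l$, and its length does not depend on $\theta_l$. By Proposition~\ref{P:flow}, the integral is nonincreasing in $\theta_l\ge0$. This holds for each $l$, and hence along $\theta_1=\dots=\theta_d=\theta$.
\end{proof}

\section{Some Open Questions}\label{S:open}

Our results concern integrals over the starting point of the walk. They do not compare the \emph{laws} of the volumes of the sausages $\Sigma:=\bigcup_i(X_i+A_i)$ and $\Sigma':=\bigcup_i(X_i^*+A_i^*)$, where the walks start at $0$ and $X^*$ has the rearranged steps. Peres and Sousi \cite{PS} asked whether, for Brownian motion, the first volume stochastically dominates the second. For general sets this fails already with one Gaussian step. If $A_0$ is a ball and $A_1$ is a dense open set of finite volume, then $|\Sigma|<|A_0|+|A_1|$ always, whereas $|\Sigma'|=|A_0|+|A_1|$ with positive probability. A plausible substitute is
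\[
\E\big[e^{-\beta|\Sigma|}\big]\le\E\big[e^{-\beta|\Sigma'|}\big]\qquad\text{for all }\beta>0,
\]
which compares survival probabilities among immobile Poisson obstacles. It would follow from a version of Theorem~\ref{T:ri} with several independent origins, one for each obstacle. We have not been able to prove or disprove it.

It would also be interesting to know whether Theorem~\ref{T:ri} holds on the circle. Our elimination uses the fact that an intersection of intervals is an interval, and this fails for long arcs. Finally, we have not determined the cases of equality in \eqref{ri}. For symmetric decreasing kernels, these are studied in \cite{BH}.

\appendix
\section{Sharpness of Theorem~\ref{T:ri}}\label{S:ex}

Here we verify the claims of Remark~\ref{R:sharp}. Let $A$ and $A'$ be disjoint bounded sets of volume $1$, and let $y,z\in[0,\infty)^m$.

\emph{Supermodularity is necessary.} This is classical; see \cite{L,H}. Take one vertex, no edges, and $f_j=y_j1_A+z_j1_{A'}$. Then \eqref{ri} reads $F(y)+F(z)\le F(y\vee z)+F(y\wedge z)$.

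\emph{Nonnegativity is necessary.} Take two vertices joined by two edges of the same orientation, with kernels $1_A$ and $1_{A'}$. Let $v_j=1$ and $f_j=y_j1_A$ for all $j$. Then $I_F(f,p)=0$ and $I_F(f^*,p^*)=F(y)$.

\emph{General linear forms are not allowed.} Let $d=1$ and $F(y):=(y_1+y_2+y_3-1)_+$, which satisfies the hypotheses of Theorem~\ref{T:ri}. Consider
\[
\iint F\big(1_{A_1}(x-\xi),1_{A_2}(x),1_{A_3}(x+\xi)\big)\,1_{(-10,10)}(\xi)\dd x\dd\xi
\]
with $A_1=A_3=(-1,1)$ and $A_2=(2,4)$. On $\{0,1\}^3$ we have $F=y_1y_2+y_2y_3+y_1y_3-y_1y_2y_3$. The three quadratic terms contribute $4+4+2$, both before and after rearrangement. The cubic term contributes $0$ before and $-2$ after. So the integral drops from $10$ to $8$.

\end{document}
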